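\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\gd}{\mathrm{gd}}
\DeclareMathOperator{\Ker}{Ker}

\title{Universal completability, Schur complements,\\ and computable forbidden minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An embedding $i\mapsto p_i$ of a graph $G$ is \emph{universally completable} if the inner products $p_i^Tp_j$ on the vertices and edges determine all the others. The largest dimension of such an embedding that is certified by a stress matrix is the parameter $\nu^=(G)$, a close relative of the Colin de Verdi\`ere-type parameters $\nu(G)$ and $\xi(G)$. By the graph minor theorem, each of the conditions $\nu^=\le k$, $\nu\le k$ and $\xi\le k$ has finitely many forbidden minors, but that theorem gives no way of finding them, and they are known only for some values $k\le 4$. We prove that all of them have at most $2^{2^{\mathrm{poly}(k)}}$ vertices. Hence a single algorithm, given $k$, outputs the three complete lists. We also prove that each list, as well as the list of forbidden minors for Gram dimension at most $k$, has $2^{\Omega(k^2)}$ members.
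\end{abstract}

\section{Introduction}

A \emph{framework} $G(\mathbf p)$ is a graph $G=(V,E)$ together with a vector $p_i\in\R^r$ for each vertex $i$. Write $i\simeq j$ if $i$ and $j$ are equal or adjacent. The framework is \emph{universally completable} if its Gram matrix is the only positive semidefinite (psd) matrix with entries $p_i^Tp_j$ for all $i\simeq j$.

The standard certificate for this property is due to Laurent and Varvitsiotis~\cite{LV}. Let $\mathcal C(G)$ be the space of symmetric matrices $M$ with $M_{ij}=0$ whenever $i\not\simeq j$. A matrix $M\in\mathcal C(G)$ has the \emph{Strong Arnold Property} (SAP) if $X=0$ is the only symmetric matrix such that $MX=0$ and $X_{ij}=0$ for all $i\simeq j$. If $M$ is psd and has the SAP, and the columns of $P$ form a basis of $\Ker M$, then the rows of $P$ form a universally completable framework. Godsil, Roberson, Rooney, \v S\'amal and Varvitsiotis~\cite{GRRSV} studied the case where $M$ is the adjacency matrix shifted by its least eigenvalue.

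Letting $M$ vary leads to three graph parameters. Each is the largest corank of a matrix $M\in\mathcal C(G)$ with the SAP, subject to the following conditions:
\begin{itemize}
\item for $\nu^=(G)$, the matrix is psd (van der Holst~\cite{H03});
\item for $\nu(G)$, it is psd and nonzero on every edge (Colin de Verdi\`ere~\cite{CdV98});
\item for $\xi(G)$, it is nonzero on every edge (Barioli, Fallat and Hogben~\cite{BFH}).
\end{itemize}
These papers show that the parameters are minor-monotone. For a minor-monotone parameter $\pi$, a \emph{forbidden minor for $\pi\le k$} is a minor-minimal graph with $\pi>k$. There are finitely many for each $k$ by the graph minor theorem~\cite{RS}. They have been determined for $\nu^=\le4$~\cite{H03}, for $\nu\le3$~\cite{H02} and for $\xi\le2$~\cite{HH}, by arguments particular to those values.

Finiteness does not mean that the list can be found. In general one cannot compute the forbidden minors of a minor-closed class from an algorithm that recognizes the class~\cite{FL}. Effective results, such as Lagergren's doubly exponential bound for treewidth~\cite{Lag} and those of Adler, Grohe and Kreutzer~\cite{AGK}, rest on a finite-state description of how the two sides of a separator interact. For the parameters above, the two sides interact through real matrices, and no such description comes with the definition. To our knowledge, no computable bound on the forbidden minors was known for any of them. Our main result gives one for all three.

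\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for $\pi\in\{\nu^=,\nu,\xi\}$ and every $k\ge1$, each forbidden minor for $\pi\le k$ has at most $2^{2^{(k+1)^c}}$ vertices.
\end{theorem}

\begin{corollary}\label{cor:alg}
Let $\pi\in\{\nu^=,\nu,\xi\}$. There is an algorithm that, given $k$, outputs all forbidden minors for $\pi\le k$. There is also an algorithm that, given $k$ and an $n$-vertex graph $G$, decides whether $\pi(G)\le k$ in time $f(k)\,n$, where $f$ is computable.
\end{corollary}

The proof has two ideas. First, the SAP is already certified by a bounded number of entries of $M$, and adjusting these entries corrects any small error made elsewhere. Second, a long and uniform stretch of a graph can carry out Gaussian elimination. This lets it imitate, to any accuracy, \emph{every} Schur complement on its boundary, and a shorter stretch can do the same. The way we locate such a stretch is standard in graph minor theory; see, e.g.,~\cite{Lag,BKMM}. Our elimination steps use the triangles from Colin de Verdi\`ere's planar graphs with large $\nu$~\cite{CdV98}. Li and Schild~\cite{LS} approximate Schur complements of Laplacians by minors whose size grows with the accuracy. Here the size must not depend on the accuracy.

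\subsection{Applications to other areas}

The \emph{Gram dimension} $\gd(G)$ is the least $k$ such that every psd matrix indexed by $V$ agrees, in all positions $i\simeq j$, with a psd matrix of rank at most $k$. It is minor-monotone, it satisfies $\gd(G)\ge\nu^=(G)$, and its forbidden minors are known for $k\le4$~\cite{LV14}. As recalled in~\cite{GRRSV}, universal completability was introduced in order to construct forbidden minors for larger $k$. Corollary~\ref{cor:alg} lists all minor-minimal graphs that the certificate of~\cite{LV} can produce. Our second result shows that these lists are very long, and that the same holds for the Gram dimension itself.

\begin{theorem}\label{thm:count}
Let $\pi\in\{\gd,\nu^=,\nu,\xi\}$. For all large $k$ there are at least $2^{k^2/250}$ nonisomorphic forbidden minors for $\pi\le k$.
\end{theorem}

Laurent and Varvitsiotis~\cite{LV} ask whether $\gd=\nu^=$. We do not settle this, and Theorem~\ref{thm:main} does not cover $\gd$ unless the answer is positive.

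A further application is to rigidity theory. Oba and Tanigawa~\cite{OT} proved that the largest dimension in which a multigraph $G$ has a realization as a super stable tensegrity is $\nu(G)-1$. They deduced a characterization by minors in dimension three. Our proof applies to multigraphs (Remark~\ref{rem:multi}), so the corresponding characterization can be computed in every dimension.

\section{The Strong Arnold Property and Schur complements}

\subsection{Basic definitions and notation}

\emph{Linear algebra.} We write $\sym^B$ for the real symmetric matrices indexed by a set $B$, and identify them with quadratic forms. If the principal submatrix $M[D]$ is invertible, then $M/D$ denotes its Schur complement in $M$. The inertia of $M$ is the sum of the inertias of $M[D]$ and $M/D$. Deleting the coordinates in $D$ is an isomorphism from $\Ker M$ to $\Ker(M/D)$. Matrices with different index sets are padded with zeros before being added.

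\medskip\noindent
\emph{Graph theory.} For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$, and let $N[C]=C\cup N(C)$. Until Section~\ref{sec:count}, $\pi$ is one of $\nu^=,\nu,\xi$. A \emph{$\pi$-matrix} of $G$ is a matrix in $\mathcal C(G)$ that has the SAP and satisfies the condition listed for $\pi$.

\subsection{Markings}

Let $M$ be a symmetric matrix of corank $r$, and let $p_i\in\R^r$ be the rows of a matrix $P$ whose columns form a basis of $\Ker M$. A set $E_0$ of pairs $ij$, with $i=j$ allowed, is a \emph{marking} of $M$ if the matrices $p_ip_j^T+p_jp_i^T$, $ij\in E_0$, form a basis of the symmetric $r\times r$ matrices. This does not depend on the choice of $P$. The indices that occur in $E_0$ are called \emph{marked}. There are at most $r(r+1)$ of them.

The symmetric solutions of $MX=0$ are the matrices $PRP^T$ with $R$ symmetric. Hence $M\in\mathcal C(G)$ has the SAP if and only if it has a marking that consists of pairs $i\simeq j$~\cite{LV}. Markings of $\pi$-matrices will always be of this kind.

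\begin{lemma}\label{lem:exact}
If $\pi(G)\ge r\ge 1$, then $G$ has a $\pi$-matrix of corank exactly $r$.
\end{lemma}

\begin{proof}
Let $M$ be a $\pi$-matrix of corank greater than $r$, and choose $i$ with $p_i\ne0$. Then $e_i$ is not in the image of $M$, so the kernel of $M+e_ie_i^T$ is $\{x\in\Ker M:x_i=0\}$. This matrix has corank one less than $M$, and it inherits the SAP because its kernel lies in $\Ker M$. Now repeat.
\end{proof}

The next lemma is a form of the usual transversality argument for the SAP~\cite{CdV90,HLS}.

\begin{lemma}\label{lem:perturb}
Let $E_0$ be a marking of a symmetric matrix $M$. For every sufficiently small symmetric $\Delta$ there is a symmetric $\Xi$ supported on $E_0$ such that $M+\Delta+\Xi$ has the same inertia as $M$ and has $E_0$ as a marking. Moreover, $\Xi\to0$ as $\Delta\to0$.
\end{lemma}

\begin{proof}
Take the columns of $P$ to be orthonormal, and write matrices in block form with respect to $\Ker M$ and its orthogonal complement. For $M'$ near $M$, the second diagonal block is invertible and has constant inertia. Let $\sigma(M')$ be the Schur complement of that block. The map $\sigma$ is smooth, $\sigma(M)=0$, and its derivative at $M$ is $\Xi\mapsto P^T\Xi P$. This derivative is bijective on the matrices supported on $E_0$. The implicit function theorem therefore gives $\Xi$, depending continuously on $\Delta$, with $\sigma(M+\Delta+\Xi)=0$. The resulting matrix has the inertia of $M$. Its kernel is close to $\Ker M$, so $E_0$ is still a marking.
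\end{proof}

\subsection{A sufficient condition for reducibility}

\begin{defn}\label{def:repl}
A set $D\subseteq V$ is \emph{replaceable} if there is a set $B$, with $N(D)\subseteq B\subseteq V\setminus D$, that has the following property. For every $S\in\sym^B$ and every $\varepsilon>0$ there are a minor $G'$ of $G$ with vertex set $(V\setminus D)\cup D'$ and a matrix $Q\in\sym^{B\cup D'}$ such that:
\begin{itemize}
\item[$(i)$] $|D'|<|D|$ and $G'\setminus D'=G\setminus D$;
\item[$(ii)$] if $i\ne j$ and $Q_{ij}\ne0$, then $ij$ is an edge of $G'$ with an end in $D'$;
\item[$(iii)$] $Q[D']$ is positive definite and $\|Q/D'-S\|<\varepsilon$.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm:replace}
Let $M$ be a $\pi$-matrix of $G$ of corank $r$, with a marking $E_0$. If some replaceable set $D$ contains no marked vertex, then $G$ has a minor $G''$ with fewer vertices and $\pi(G'')\ge r$.
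\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:perturb} with $\Delta$ a small positive multiple of the identity on $D$. The correction $\Xi$ does not affect $M[D]$, so we may assume that $M[D]$ is invertible. Then
\[
M/D=M[V\setminus D]+S
\]
for some $S\in\sym^B$. The matrix $M/D$ has corank $r$, has $E_0$ as a marking, and is psd if $M$ is.

Take $G'$ and $Q$ from Definition~\ref{def:repl}, for this $S$ and a small $\varepsilon$. Let $\Xi$ be given by Lemma~\ref{lem:perturb} for the matrix $M/D$ and the error $\Delta=Q/D'-S$. Define
\[
M'=M[V\setminus D]+Q+\Xi\in\mathcal C(G').
\]
Then $M'[D']=Q[D']$ is positive definite and $M'/D'=M/D+\Delta+\Xi$. Hence $M'$ has corank $r$, has $E_0$ as a marking, and is psd if $M$ is.

For $\pi=\nu^=$ we can take $G''=G'$. For $\pi\in\{\nu,\xi\}$, let $G''$ be obtained from $G'$ by deleting the edges on which $M'$ vanishes. On an edge $ij$ of $G\setminus D$ we have $M'_{ij}=M_{ij}+\Xi_{ij}$, which is nonzero when $\varepsilon$ is small. So no edge of $E_0$ is deleted, and $M'$ is a $\pi$-matrix of $G''$.
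\end{proof}

\section{Replaceable sets}

We now find replaceable sets in two situations. Throughout this section, $t\ge1$ is an integer.

\subsection{Many components}

\begin{lemma}\label{lem:twins}
Let $|X|\le t$. The union of any family of more than $t^22^t$ components of $G\setminus X$ contains a replaceable set.
\end{lemma}

\begin{proof}
More than $t^2$ of the components have the same neighborhood $B\subseteq X$. Let $D$ be their union. For each pair of distinct vertices $a,b\in B$, contract one of these components to a vertex $v_{ab}$. Delete the remaining ones, of which there is at least one.

Given $S\in\sym^B$, let the row of $Q$ indexed by $v_{ab}$ have entry $1$ on the diagonal, $1$ in column $a$, $-S_{ab}$ in column $b$, and $0$ elsewhere. Let $Q[B]$ be diagonal. Then $Q[D']=I$, and $Q/D'$ agrees with $S$ off the diagonal. A suitable choice of $Q[B]$ gives $Q/D'=S$.
\end{proof}

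\subsection{Linked and uniform chains}

A \emph{chain} of \emph{length} $\ell$ is a sequence of vertex sets $C_0\supsetneq C_1\supsetneq\dots\supsetneq C_\ell$. Put $X_i=N(C_i)$. The \emph{order} of the chain is $\max_i|X_i|$. For $i<j$, let $H_{ij}$ be the subgraph induced by $N[C_i]\setminus C_j$. The graphs $H_{i-1,i}$ are the \emph{sections} of the chain.

A chain of order $s$ is \emph{linked} if $H_{0\ell}$ contains $s$ disjoint paths from $X_0$ to $X_\ell$. We fix such paths and call them \emph{wires}. A wire starts outside $C_i$ and ends in $N[C_i]$, so it meets $X_i$. By counting, each wire meets each $X_i$ exactly once, and every vertex of $X_i$ lies on a wire. The part of a wire before $X_i$ avoids $N[C_i]$, and the part after $X_i$ lies in $C_i$. Thus each wire runs through the sections in order, and its intersection with $H_{ij}$ is its subpath from $X_i$ to $X_j$. In particular, every subsequence of a linked chain is linked.

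\begin{lemma}\label{lem:linked}
If $G$ has a chain of order at most $t$ with $(\ell+1)^{t+1}$ sets, then it has a linked chain of length $\ell$ and order at most $t$, whose sets lie in the first set of the given chain.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from the trivial case $t=0$. Split the chain into $(\ell+1)^t$ consecutive groups of $\ell+1$ sets. We may assume that no group is linked.

Let $C_0,\dots,C_\ell$ be one of the groups. By Menger's theorem, some set $Y$ with $|Y|<t$ separates $X_0$ from $X_\ell$ in $H_{0\ell}$. Let $C$ be the union of $C_\ell$ and the components of $H_{0\ell}\setminus Y$ that meet $X_\ell$. These components avoid $X_0$, so $C_\ell\subseteq C\subseteq C_0$ and $N(C)\subseteq Y$. The sets $C$ obtained from the different groups form a chain of order at most $t-1$, and the induction hypothesis applies.
\end{proof}

Consider a linked chain. A wire \emph{moves} in $H_{ij}$ if it has an edge there. A \emph{rung} between two distinct wires is a path that joins them and has no inner vertex on any wire. The inner vertices of a rung in $H_{i-1,i}$ lie in $C_{i-1}\setminus N[C_i]$, so rungs in different sections are internally disjoint.

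The \emph{type} of $H_{ij}$ is the set consisting of the wires that move in $H_{ij}$ and the pairs of wires joined by a rung in $H_{ij}$. A linked chain is \emph{uniform} if every section has the same type as $H_{0\ell}$.

\begin{lemma}\label{lem:uniform}
A linked chain of order at most $t$ and length $R^{t^2+1}$ has a uniform subsequence of length $R$.
\end{lemma}

\begin{proof}
Split the chain into $R$ consecutive parts of equal length. The type of each part is contained in the type of the whole. If all these types equal that of the whole, then the $R+1$ sets bounding the parts form a uniform chain. Otherwise, pass to a part with a smaller type and repeat. A type has at most $\binom{t+1}2\le t^2$ elements, so we pass to a part at most $t^2$ times.
\end{proof}

\subsection{Gaussian elimination along a chain}

The following theorem is the main step of the proof.

\begin{theorem}\label{thm:chain}
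There is a function $R(t)=2^{O(t)}$ such that, in every uniform chain of order at most $t$ and length $R\ge R(t)$, the set $C_0$ contains a replaceable set.
\end{theorem}

\begin{proof}
Suppose first that no wire moves. Then all the $X_i$ equal one set $X$, and each $C_i$ is a union of components of $G\setminus X$. So $C_0$ contains at least $R$ such components, and Lemma~\ref{lem:twins} applies if $R>t^22^t$.

Now suppose that some wire moves. Call two wires \emph{adjacent} if they are joined by a rung. Let $\Pi=\{1,\dots,w\}$ be a connected component of the resulting graph on the moving wires. Let $A$ be the set of non-moving wires adjacent to a wire of $\Pi$. Each of these is a single vertex, and $w+|A|\le t$. Let $U$ and $U'$ be the sets of ends of the wires of $\Pi$ in $X_0$ and $X_R$, respectively, and put $B=U\cup U'\cup A$.

Let $D$ consist of the inner vertices of the wires of $\Pi$, together with those components of $H_{0R}$ minus all wires that have a neighbor on a wire of $\Pi$. Then $D\subseteq C_0\setminus N[C_R]$. A vertex of $N(D)$ therefore lies in $H_{0R}$, on a wire that belongs to $\Pi$ or is adjacent to a wire of $\Pi$. Hence $N(D)\subseteq B$. We show that $D$ is replaceable.

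\medskip\noindent
\emph{Programs.} Let $y=(y_U,y_{U'},y_A)$ be variables indexed by $B$. A \emph{left program} builds a graph and assigns to each of its vertices $v$ a linear form $\phi_v(y)$. We set $\phi_v=y_v$ for $v\in B$.

At any time, each wire of $\Pi\cup A$ has a \emph{current} vertex. For a wire of $A$, this is always the wire itself. The program begins by creating, for each wire of $\Pi$, a current vertex $v$ adjacent to the end $u\in U$ of that wire, with $\phi_v=\phi_u$.

It then performs a sequence of \emph{steps}. A step is specified by a wire $a\in\Pi$, an adjacent wire $b\in\Pi\cup A$, and a real number $\beta$. Let $u$ and $u'$ be the current vertices of $a$ and $b$. The step creates a vertex $v$, makes $\{u,u',v\}$ a triangle, sets
\[
\phi_v=\phi_u+\beta\phi_{u'},
\]
and makes $v$ the current vertex of $a$.

A \emph{right program} is defined in the same way, starting from $U'$. Given a left and a right program, we join their two final vertices on each wire $a\in\Pi$ by an edge $v_av_a'$. Let $D'$ be the set of all created vertices, and let $G'$ consist of $G\setminus D$ and the graph just built.

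\medskip\noindent
\emph{Claim 1. If the two programs have $m$ steps in total and $R\ge3m+4$, then $G'$ is a minor of $G$ and $|D'|<|D|$.}

Allocate the sections in order as follows: one initial section, three sections for each left step, one middle section, at least one spare section, three sections for each right step in reverse order, and one final section.

On each wire $a\in\Pi$, keep its first edge, its last edge, one edge in the middle section, and one edge in the second section of each step that changes the current vertex of $a$. These edges exist and are distinct, because $a$ moves in every section. Contract all other edges of the wire. The contracted subpaths are the vertices created on $a$.

For a step with wires $a$ and $b$, take a rung between $a$ and $b$ in its first section and another in its third section. They exist by uniformity. Contract their inner vertices, which lie in $D$, into their ends on $a$. The first rung joins $u'$ to $u$, and the second joins $u'$ to $v$. With the kept edge $uv$, they give the required triangle.

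Finally, delete the rest of $D$ and all unused edges at $D'$. A wire edge was contracted in the spare section, so $|D'|<|D|$. This proves Claim~1.

\medskip\noindent
\emph{Claim 2. For any real numbers $c_v$ and $\kappa_a$, the form
\begin{equation}\label{eq:soft}
\sum_{v\in D'}c_v\,\phi_v(y)^2+\sum_{a\in\Pi}\kappa_a\,\phi_{v_a}(y)\,\phi_{v_a'}(y)
\end{equation}
is a limit of Schur complements $Q/D'$, where $Q$ satisfies Definition~\ref{def:repl}$(ii)$ and $Q[D']$ is positive definite.}

Introduce variables $x_v$ for $v\in B\cup D'$, with $x_v=y_v$ on $B$. For $v\in D'$, let $z_v=x_v-x_u$ if $v$ was created at the start of a program, and let $z_v=x_v-x_u-\beta x_{u'}$ if it was created by a step. Put
\[
Q_\lambda=\lambda\sum_{v\in D'}z_v^2+\sum_{v\in D'}c_vx_v^2+\sum_{a\in\Pi}\kappa_ax_{v_a}x_{v_a'}.
\]
Every mixed term belongs to an edge of $G'$ with an end in $D'$. The change of variables from $x$ to $(y,z)$ is triangular, and $z=0$ means that $x_v=\phi_v(y)$ for all $v$. In the new variables,
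\[
Q_\lambda=\lambda\|z\|^2+q(y,z),
\]
where $q$ does not depend on $\lambda$ and $q(y,0)$ is the form \eqref{eq:soft}. So $Q_\lambda[D']$ is positive definite for large $\lambda$, and
\[
(Q_\lambda/D')(y)=\min_zQ_\lambda(y,z)=q(y,0)+O(\|y\|^2/\lambda).
\]
This proves Claim~2.

\medskip\noindent
\emph{Claim 3. If $S\in\sym^B$ has an invertible $U\times U'$ block, then $S$ has the form \eqref{eq:soft} for some programs with $O(t^5)$ steps.}

The \emph{state} of a left program is the vector $(f_1,\dots,f_w)$ of the forms at the current vertices of $\Pi$. It equals $gy_U+hy_A$ for some matrices $g$ and $h$ with $\det g=1$.

For adjacent $a,b\in\Pi$, three steps carry out the exchange $(f_a,f_b)\mapsto(f_b,-f_a)$, and three steps undo it. Since $\Pi$ is connected, at most $t$ such exchanges bring the form held by any $a\in\Pi$ to a wire adjacent to any other given $b\in\Pi\cup A$, without disturbing $b$. We can then perform one step and undo the exchanges. So any multiple of the form held by $b$ can be added to the form held by $a$ in $O(t)$ steps. By Gaussian elimination, any state with $\det g=1$ can be reached from any other in $O(t^3)$ steps.

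Consider the linear forms in $(y_U,y_A)$ whose coefficient at the end of wire $1$ is $1$. Each of them occurs as $f_1$ in some state. They form an affine hyperplane not containing zero, so their squares span all quadratic forms in $(y_U,y_A)$. Choose at most $t^2$ of them whose squares form a basis, and let the left program visit corresponding states. Construct the right program in the same way.

Let $S_{UU'}$ be the $U\times U'$ block of $S$. Since it is invertible, we can write
\[
2S_{UU'}=g^T\mathrm{diag}(\kappa_1,\dots,\kappa_w)\quad\text{with }\det g=1.
\]
Let the left program end in the state $gy_U$, and the right program in the state $y_{U'}$. The second sum in \eqref{eq:soft} is then $2y_U^TS_{UU'}y_{U'}$. What remains of $S$ is the sum of a form in $(y_U,y_A)$ and a form in $(y_{U'},y_A)$, and suitable coefficients $c_v$ produce it. This proves Claim~3.

\medskip
The matrices in Claim~3 are dense in $\sym^B$. Hence $D$ is replaceable once $R$ exceeds a constant multiple of $t^5$.
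\end{proof}

\section{Forbidden minors}

\subsection{The size of a forbidden minor}

We first bound the treewidth, using graphs from~\cite{CdV98}. The planar graph $T_r$ has vertices $(i,j)$ for $1\le j\le i\le r$. Its edges are those of the triangles $\{(i,j),(i+1,j),(i+1,j+1)\}$.

\begin{lemma}[\cite{CdV98}]\label{lem:grid}
We have $\pi(T_r)\ge r$.
\end{lemma}

\begin{proof}
The form $\sum(x_{i,j}-x_{i+1,j}-x_{i+1,j+1})^2$ is psd, and its matrix is nonzero on every edge. Its kernel is parametrized by the last row of $T_r$. In these coordinates, the support of $p_{(i,j)}$ is the interval $[j,j+r-i]$. Each interval in $[1,r]$ occurs exactly once, so the $\binom{r+1}2$ matrices $p_vp_v^T$ are linearly independent. This gives the SAP.
\end{proof}

By the polynomial grid theorem of Chekuri and Chuzhoy~\cite{CC}, a graph that excludes an $h$-vertex planar graph as a minor has treewidth $h^{O(1)}$. So there is a function $w(k)=(k+1)^{O(1)}$ such that every graph of treewidth greater than $w(k)$ has $T_{k+1}$ as a proper minor.

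\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a forbidden minor for $\pi\le k$. By Lemma~\ref{lem:grid}, its treewidth is at most $w(k)$. By Lemma~\ref{lem:exact}, it has a $\pi$-matrix of corank $k+1$. Fix a marking, let $T$ be the set of marked vertices, and put
\[
t=w(k)+(k+1)(k+2)+1.
\]
By Theorem~\ref{thm:replace} and minimality, no subset of $V\setminus T$ is replaceable.

Take an elimination ordering of $G\setminus T$ of width at most $w(k)$. For $v\notin T$, let $C_v$ be the component containing $v$ of the subgraph of $G\setminus T$ induced by $v$ and its predecessors. The neighbors of $C_v$ outside $T$ are exactly the neighbors of $v$ at the moment it is eliminated. Hence $|N(C_v)|\le t-1$.

The sets $C_v$ form a rooted forest under inclusion, with one node for each vertex of $V\setminus T$. The roots are the components of $G\setminus T$. The children of $C_v$ are the components of $C_v\setminus\{v\}$, and these are components of $G\setminus(N(C_v)\cup\{v\})$. By Lemma~\ref{lem:twins}, there are at most $t^22^t$ roots, and every node has at most $t^22^t$ children.

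Put $\ell=R(t)^{t^2+1}$ and $h=(\ell+1)^{t+1}=2^{O(t^4)}$. A descending path with $h$ nodes in the forest would be a chain of order at most $t$. Lemmas~\ref{lem:linked} and~\ref{lem:uniform} and Theorem~\ref{thm:chain} would then give a replaceable subset of $V\setminus T$. So there is no such path, and
\[
|V|\le|T|+(t^22^t)^{h}=2^{2^{O(t^4)}}.
\]
Since $t=(k+1)^{O(1)}$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:multi}
For a multigraph, $\nu$ is defined by requiring $M_{ij}\ne0$ when $i$ and $j$ are joined by exactly one edge, and leaving $M_{ij}$ free when they are joined by more~\cite{H02,OT}. The proof of Theorem~\ref{thm:replace} keeps $G\setminus D$ intact, multiplicities included, and the rest of the argument uses only the underlying simple graph. So Theorem~\ref{thm:main} also holds for $\nu$ on multigraphs. A minimal multigraph has at most two edges between any two vertices, so these forbidden minors are computable as well.
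\end{remark}

\subsection{Computations}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
For a given graph $G$, the statement $\pi(G)>k$ is a first-order sentence over the reals in the entries of $M$. It is therefore decidable by Tarski's theorem. Test all graphs within the bound of Theorem~\ref{thm:main}, and output the minor-minimal ones with $\pi>k$.

For the second algorithm, compute this list and run Bodlaender's algorithm~\cite{Bod} on $G$ with the bound $w(k)$. If the treewidth exceeds $w(k)$, then $\pi(G)>k$ by Lemma~\ref{lem:grid}. Otherwise, test for each listed minor by Courcelle's theorem~\cite{Cou}. Both stages take time linear in $n$, with a computable dependence on $k$.
\end{proof}

\subsection{The number of forbidden minors}\label{sec:count}

Now let $\pi\in\{\gd,\nu^=,\nu,\xi\}$. Every graph $F$ with $\pi(F)>k$ satisfies
\begin{equation}\label{eq:count}
|V(F)|\ge k+1\quad\text{and}\quad|V(F)|+|E(F)|\ge\binom{k+2}2.
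\end{equation}
For $\nu^=$, $\nu$ and $\xi$, the second inequality follows from the size of a marking. For $\gd$, it is the standard bound on the rank of an extreme point of a spectrahedron; see~\cite{LV14}.

We construct many graphs with $\pi>k$ that come close to equality in \eqref{eq:count}. Their matrices come from generic orthogonal representations, in the spirit of~\cite{LSS}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $d=\lfloor k/99\rfloor$ and $n=k+1+d$, and let $K=\{1,\dots,4d\}$. For each $v\in\{4d+1,\dots,n\}$, choose a set $S_v\subseteq K$ of size $d-1$. Let $G$ be the complete graph on $\{1,\dots,n\}$ with the edges $vq$, $q\in S_v$, removed. The number of labeled graphs obtained in this way is
\[
\binom{4d}{d-1}^{n-4d}\ge2^{2(d-1)(n-4d)}.
\]

Choose generic vectors $u_q\in\R^d$ for $q\in K$. For $v\notin K$, let $u_v$ be the generalized cross product of the vectors $u_q$, $q\in S_v$. Let $M$ be the Gram matrix of all these vectors. It is psd of corank $n-d=k+1$.

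For $v\notin K$ and $q\in K$, the entry $M_{vq}$ is a determinant of $d$ of the generic vectors, and it vanishes exactly when $q\in S_v$. For $v,v'\notin K$, the entry $M_{vv'}$ is $\pm\det(u_q^Tu_{q'})_{q\in S_v,\,q'\in S_{v'}}$, which is nonzero by genericity. The entries within $K$ are nonzero as well. So the off-diagonal support of $M$ is exactly $E(G)$.

Suppose that $X$ is symmetric, is supported on the non-edges of $G$, and satisfies $MX=0$. Then $\sum_{q\in S_v}X_{qv}u_q=0$ for each $v\notin K$, and so $X=0$. Thus $M$ has the SAP and $\nu(G)>k$. Since $\nu\le\nu^=\le\gd$ and $\nu\le\xi$, we get $\pi(G)>k$.

Each of our graphs $G$ therefore contains a forbidden minor $F$ for $\pi\le k$. We have
\[
|E(G)|=\binom n2-(d-1)(n-4d),
\]
while \eqref{eq:count} gives
\[
|E(F)|\ge\binom{n-d+1}2-n=\binom n2-dn+\binom d2.
\]
Hence $|E(G)|-|E(F)|\le m$, where $m=n+4d^2$.

We now fix $F$ and count the graphs $G$ that contain it.
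\begin{itemize}
\item There are at most $(n+1)^n$ ways to choose the branch sets $V_a$, $a\in V(F)$.
\item We have $\sum_a(|V_a|-1)\le d$, and so $\prod_a|V_a|\le2^d$. Hence there are at most $2^{dn}$ ways to choose an edge of $G$ representing each edge of $F$.
\item There are at most $(en^2/m)^m$ ways to choose the other edges of $G$.
\end{itemize}
Put $\delta=1/100$, so that $d=(\delta+o(1))n$. The base-two logarithm of the number of forbidden minors is at least
\[
\Big(2\delta(1-4\delta)-\delta-4\delta^2\log_2\frac{e}{4\delta^2}-o(1)\Big)n^2.
\]
The constant in parentheses exceeds $0.0041$, so this is greater than $k^2/250$ for large $k$.
\end{proof}

\section{Concluding remarks}

We have shown that the forbidden minors for $\nu^=$, $\nu$ and $\xi$ have explicitly bounded size, so that they can be computed for every $k$. We have also shown that there are $2^{\Omega(k^2)}$ of them. The size bound is far too large for practical enumeration, and we have no reason to think that it is tight. It would be interesting to know whether a polynomial bound holds.

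Two related parameters are not covered by Theorem~\ref{thm:main}. The first is the Gram dimension. Our proof starts from a certificate that is stable under perturbation and involves a bounded number of entries, and we do not know of such a certificate for $\gd(G)>k$. The equality $\gd=\nu^=$ would provide one, and the algorithm of Corollary~\ref{cor:alg} would then list the forbidden minors for the Gram dimension.

The second is the original parameter $\mu$ of Colin de Verdi\`ere~\cite{CdV90}. Kalu\v za and Tancer~\cite{KT} discuss the difficulty of finding its forbidden minors for $k\ge5$. Its matrices are negative on the edges, whereas the programs in Theorem~\ref{thm:chain} need coefficients of both signs. Whether the forbidden minors for $\mu\le k$ can be computed from $k$ remains open.

\begin{thebibliography}{99}

\bibitem{AGK} I.~Adler, M.~Grohe and S.~Kreutzer. Computing excluded minors. In \emph{Proc. SODA 2008}, 641--650.

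\bibitem{BFH} F.~Barioli, S.~Fallat and L.~Hogben. A variant on the graph parameters of Colin de Verdi\`ere: implications to the minimum rank of graphs. \emph{Electron. J. Linear Algebra} 13 (2005), 387--404.

\bibitem{Bod} H.~L.~Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25 (1996), 1305--1317.

\bibitem{BKMM} T.~B\"ohme, K.~Kawarabayashi, J.~Maharry and B.~Mohar. Linear connectivity forces large complete bipartite minors. \emph{J. Combin. Theory Ser. B} 99 (2009), 557--582.

\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63 (2016), Article 40.

\bibitem{CdV90} Y.~Colin de Verdi\`ere. Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e. \emph{J. Combin. Theory Ser. B} 50 (1990), 11--21.

\bibitem{CdV98} Y.~Colin de Verdi\`ere. Multiplicities of eigenvalues and tree-width of graphs. \emph{J. Combin. Theory Ser. B} 74 (1998), 121--146.

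\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{FL} M.~R.~Fellows and M.~A.~Langston. On search, decision, and the efficiency of polynomial-time algorithms. \emph{J. Comput. System Sci.} 49 (1994), 769--779.

\bibitem{GRRSV} C.~Godsil, D.~E.~Roberson, B.~Rooney, R.~\v S\'amal and A.~Varvitsiotis. Universal completability, least eigenvalue frameworks, and vector colorings. \emph{Discrete Comput. Geom.} 58 (2017), 265--292.

\bibitem{HH} L.~Hogben and H.~van der Holst. Forbidden minors for the class of graphs $G$ with $\xi(G)\le2$. \emph{Linear Algebra Appl.} 423 (2007), 42--52.

\bibitem{H02} H.~van der Holst. On the ``largeur d'arborescence''. \emph{J. Graph Theory} 41 (2002), 24--52.

\bibitem{H03} H.~van der Holst. Two tree-width-like graph invariants. \emph{Combinatorica} 23 (2003), 633--651.

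\bibitem{HLS} H.~van der Holst, L.~Lov\'asz and A.~Schrijver. The Colin de Verdi\`ere graph parameter. In \emph{Graph Theory and Combinatorial Biology}, Bolyai Soc. Math. Stud. 7 (1999), 29--85.

\bibitem{KT} V.~Kalu\v za and M.~Tancer. Even maps, the Colin de Verdi\`ere number and representations of graphs. arXiv:1907.05055.

\bibitem{Lag} J.~Lagergren. Upper bounds on the size of obstructions and intertwines. \emph{J. Combin. Theory Ser. B} 73 (1998), 7--40.

\bibitem{LV14} M.~Laurent and A.~Varvitsiotis. A new graph parameter related to bounded rank positive semidefinite matrix completions. \emph{Math. Program.} 145 (2014), 291--325.

\bibitem{LV} M.~Laurent and A.~Varvitsiotis. Positive semidefinite matrix completion, universal rigidity and the Strong Arnold Property. \emph{Linear Algebra Appl.} 452 (2014), 292--317.

\bibitem{LS} H.~Li and A.~Schild. Spectral subspace sparsification. In \emph{Proc. FOCS 2018}, 385--396.

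\bibitem{LSS} L.~Lov\'asz, M.~Saks and A.~Schrijver. Orthogonal representations and connectivity of graphs. \emph{Linear Algebra Appl.} 114/115 (1989), 439--454.

\bibitem{OT} R.~Oba and S.~Tanigawa. Super stable tensegrities and the Colin de Verdi\`ere number $\nu$. arXiv:2212.04556.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92 (2004), 325--357.

\end{thebibliography}

\end{document}
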